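\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title{A short construction of nonparabolic maximal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Extending work of B.~H.~Neumann on the modular group, G.~A.~Jones used planar maps to prove that the triangle group $\Delta(p,q,\infty)\cong C_p*C_q$, where $p\ge 3$ and $q\ge 2$, has uncountably many conjugacy classes of nonparabolic maximal subgroups. We give a shorter proof, which covers all $p$ and $q$ at once. We write down two permutations whose product is a single infinite cycle. They generate a primitive group because the first fixes one point and each of its other cycles contains a fixed point of the second. A small modification gives uncountably many classes of nonparabolic maximal subgroups which are not Neumann subgroups.
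\end{abstract}

\section{Introduction}\label{intro}

A subgroup of the modular group ${\rm PSL}_2(\mathbb Z)\cong C_3*C_2$ is {\sl nonparabolic\/} if none of its elements is parabolic. A construction of B.~H.~Neumann~\cite{Neu} from 1933 yields uncountably many complements to the group of integer translations. Magnus~\cite{Mag} named these complements {\sl Neumann subgroups}, and observed that they are maximal among nonparabolic subgroups. Tretkoff~\cite{Tre} found others, and Brenner and Lyndon~\cite{BLmax} showed that a maximal nonparabolic subgroup need not be a Neumann subgroup; see also Matra\'s and Siemaszko~\cite{MS}.

It is a stronger requirement that a nonparabolic subgroup should be maximal among {\sl all\/} proper subgroups. Kulkarni~\cite{Kul} studied the maximality of Neumann subgroups in free products of finite cyclic groups, his main result on this being for factors of prime order (see the account in~\cite[\S1]{Jon}). For two factors of arbitrary orders, Jones~\cite[Theorem~1]{Jon} proved the following.

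\begin{theo}\label{main}
Let $p\ge 3$ and $q\ge 2$ be integers. Then the nonparabolic maximal subgroups of $\Gamma=\Delta(p,q,\infty)\cong C_p*C_q$ form uncountably many conjugacy classes.
\end{theo}

Jones represents $\Gamma$ on the edges of a planar map, using one family of maps for $q=2$ and another for $q\ge 3$. He numbers the edges around the unique face, identifies the possible systems of imprimitivity with congruences on $\mathbb Z$, and chooses the maps so that every modulus can be excluded. The proof given here needs no maps, numbering or congruences, and treats all $q$ together. Like his, it produces $2^{\aleph_0}$ classes, all consisting of Neumann subgroups.

We keep one idea from~\cite[Lemma~3]{Jon}: a block containing a fixed point of each generator must be the whole set. Arguments of this kind also occur in Conder's work on finite coset diagrams~\cite{Con}. The simplification comes from arranging that any block which properly contains the fixed point of one generator is forced to contain a fixed point of the other.

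This criterion is stated in \S\ref{prelim}, and Theorem~\ref{main} is proved in \S\ref{proof}. The remaining sections are not needed for the proof: \S\ref{revisited} compares the construction with that of Jones, and \S\ref{general} adapts it to give subgroups which are not Neumann subgroups.

\section{Permutations and primitivity}\label{prelim}

Permutations act on the right. The group in question is
\[\Gamma=\langle X,Y,Z\mid X^p=Y^q=XYZ=1\rangle,\]
and its parabolic elements are the conjugates of the elements $Z^k$ with $k\ne 0$. A Neumann subgroup is a subgroup $M$ with $M\langle Z\rangle=\Gamma$ and $M\cap\langle Z\rangle=1$.

Any permutations $x,y$ of a set $\Omega$ with $x^p=y^q=1$ define an action of $\Gamma$, in which $X$, $Y$ and $Z^{-1}$ act as $x$, $y$ and $xy$. Suppose that $\Omega$ is infinite and the action is transitive, and let $M$ be the stabiliser of a point $\alpha$. Since $gZ^kg^{-1}\in M$ if and only if $Z^k$ fixes $\alpha g$, the subgroup $M$ is nonparabolic precisely when all cycles of $xy$ are infinite. It is a Neumann subgroup precisely when $xy$ has only one cycle. We also use two textbook facts~\cite[Ch.~1]{DM}: $M$ is maximal if and only if the action is primitive, and two transitive actions have conjugate stabilisers if and only if they are isomorphic.

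\begin{lemma}\label{prim}
Let $G=\langle x,y\rangle$ be transitive on $\Omega$. If $x$ fixes a point $\alpha$, and every other cycle of $x$ contains a fixed point of $y$, then $G$ is primitive.
\end{lemma}

\begin{proof}
Let $E$ be a block which properly contains $\{\alpha\}$. Since $x$ fixes $\alpha$ we have $Ex=E$. Hence $E$ contains a cycle of $x$ other than $(\alpha)$, and therefore a fixed point of $y$. Thus $Ey=E$ as well, so $E=\Omega$ by transitivity.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Put $d=q-1$. Let $\Omega$ consist of a point $\alpha$ together with an infinite sequence of disjoint strings, each of $p$ distinct points. For $n=d,2d,3d,\ldots$ cut the $n$-th string, at any place, into two non-empty strings $A_n$ and $B_n$, with first points $a_n$ and $b_n$. For all other $n\ge 1$ let $A_n$ be the whole $n$-th string, with first point $a_n$, and let $B_n$ be empty. Define
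\begin{align*}
x&=(\alpha)\,(A_1,B_1)\,(A_2,B_2)\,(A_3,B_3)\cdots,\\
y&=(\alpha,a_1,\ldots,a_d)\,(b_d,a_{d+1},\ldots,a_{2d})\,(b_{2d},a_{2d+1},\ldots,a_{3d})\cdots,
\end{align*}
where a string stands for its points in order, and $y$ fixes all points not shown. Then $x^p=y^q=1$, so $\Gamma$ acts on $\Omega$. Let $M$ be the stabiliser of $\alpha$.

\medskip
\noindent{\sl $M$ is nonparabolic.} We claim that
\begin{equation}\label{cycle}
xy=(\ldots,B_{3d},B_{2d},B_d,\alpha,A_1,A_2,A_3,\ldots).
\end{equation}
Inside each $A_n$ or $B_n$, the permutation $x$ takes every point except the last to its successor, which $y$ fixes. For the remaining points, applying $x$ and then $y$ gives
\[\begin{array}{rclcll}
\alpha&\mapsto&\alpha&\mapsto&a_1,&\\
\text{last point of }A_n&\mapsto&a_n&\mapsto&a_{n+1}&\quad(d\nmid n),\\
\text{last point of }A_n&\mapsto&b_n&\mapsto&a_{n+1}&\quad(d\mid n),\\
\text{last point of }B_n&\mapsto&a_n&\mapsto&b_{n-d}&\quad(d\mid n),
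\end{array}\]
where $b_0$ means $\alpha$. This proves~\eqref{cycle}. That cycle contains all of $\Omega$, so the action is transitive and $M$ is a nonparabolic (indeed Neumann) subgroup.

\medskip
\noindent{\sl $M$ is maximal.} Every cycle of $x$ other than $(\alpha)$ has $p\ge 3$ points, and $y$ moves at most two of them. So the action is primitive by Lemma~\ref{prim}.

\medskip
\noindent{\sl Different cuts give non-conjugate subgroups.} Start at the unique fixed point $\alpha$ of $x$ and apply $xy$ repeatedly. By~\eqref{cycle} we pass through $A_1,A_2,\ldots$, and a new string begins exactly when we meet a point moved by $y$. Hence the isomorphism class of the action determines every length $|A_n|$. Each of the infinitely many cuts can be made in $p-1\ge 2$ ways, so we obtain $2^{\aleph_0}$ conjugacy classes of subgroups $M$. \qed

\section{Jones's construction revisited}\label{revisited}

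For the modular group, where $p=3$ and $q=2$, we can take $\Omega=\{0,1,2,\ldots\}$ and
\[x=(0)(1,2,3)(4,5,6)(7,8,9)\cdots,\qquad y=(0,1)(b_1,4)(b_2,7)(b_3,10)\cdots,\]
with each $b_n$ chosen freely from $\{3n-1,3n\}$. For instance, a choice beginning $2,6,8$ gives $xy=(\ldots,8,9,6,2,3,0,1,4,5,7,10,\ldots)$.

Whenever $q=2$, the map associated with $x$ and $y$ as in~\cite[\S2]{Jon} is a one-way infinite path. Its initial vertex has valency $1$, and the $n$-th vertex after that carries $|A_n|-1$ free edges on one side and $|B_n|-1$ on the other. Trees of this general kind are not new: they underlie Neumann's examples (see~\cite[\S6]{Jon}) and the graphs studied in~\cite{BLcubic}. In fact Jones's map $\mathcal N_p$ in~\cite[\S3]{Jon} belongs to our family. Its free edges are placed so that all positive multiples of $3$ label fixed points of $y$. Lemma~\ref{prim} shows that no such care is needed: every placement gives a primitive action, and this freedom alone supplies uncountably many examples.

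When $q\ge 3$, Jones's map $\mathcal N_{p,q}$ in~\cite[\S4]{Jon} gives $x$ infinitely many fixed points, so Lemma~\ref{prim} does not apply to it. We avoid these fixed points by using the uncut $p$-cycles $(A_n)$, $d\nmid n$, to fill out the cycles of $y$. This is what allows a single argument for all $q$.

\section{Beyond Neumann subgroups}\label{general}

Lemma~\ref{prim} makes no assumption about $xy$, so the method extends to actions in which $xy$ has more than one cycle. The next result is~\cite[Theorem~10]{Jon}, where the proof is written out for the modular group.

\begin{theo}
For all $p\ge 3$ and $q\ge 2$, the group $\Gamma$ has $2^{\aleph_0}$ conjugacy classes of nonparabolic maximal subgroups other than Neumann subgroups.
\end{theo}

\begin{proof}
Take two disjoint copies of an action from \S\ref{proof}, distinguished by single and double primes. Adjoin a point $\beta$, a string $D_1$ of $p-2$ new points, and strings $D_2,\ldots,D_d$ of $p$ new points each. Let $c_i$ be the first point of $D_i$. Extend $y$ by the cycle $(\beta,c_1,\ldots,c_d)$, fixing the other new points, and replace the cycles $(\alpha')(\alpha'')$ of $x$ with
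\[(\beta)\,(D_1,\alpha',\alpha'')\,(D_2)\cdots(D_d).\]
We still have $x^p=y^q=1$. The calculation used for~\eqref{cycle} shows that $xy$ now has the two infinite cycles
\begin{gather*}
(\ldots,B'_{2d},B'_d,\alpha',A''_1,A''_2,\ldots),\\
(\ldots,B''_{2d},B''_d,\alpha'',D_2,\ldots,D_d,\beta,D_1,A'_1,A'_2,\ldots),
\end{gather*}
where $D_2,\ldots,D_d$ are absent if $d=1$. Since $\alpha'x=\alpha''$ the action is transitive, and its stabilisers are nonparabolic but are not Neumann subgroups.

A block $E$ which properly contains $\{\beta\}$ is $x$-invariant, so it contains a $p$-cycle of $x$. If this cycle is $(D_1,\alpha',\alpha'')$ then $E$ contains both $\beta$ and $\beta y=c_1$; otherwise $E$ contains a fixed point of $y$. In either case $Ey=E$, so $E$ is the whole set and the action is primitive. Finally, following $xy$ from the unique fixed point $\beta$ of $x$ recovers the lengths $|A'_n|$ as in \S\ref{proof}, so different cuts give non-conjugate stabilisers.
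\end{proof}

\end{document}
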